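# Sharper limits on anomalous Higgs-gauge boson couplings through $HZ$ and weighted $W^+W^-$ events at future lepton colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coefficients $\bar c_{HB}$ and $\bar c_{HW}$ at CLIC and the Muon Collider analytically, at leading order. We show that their signal in $\ell^-\ell^+\to HZZ$ is $HZ$ production with a $Z$ boson radiated from a beam, and we bound the precision attainable in that channel. We then build a stronger analysis from $HZ$ events and from $W$ pairs with explicit angular weights, including fully hadronic pairs without charge or flavour tagging. The statistical 95% C.L. limits on $\bar c_{HB}$ and $\bar c_{HW}$ are $[-3.4;3.3]\times10^{-5}$ and $[-1.4;1.3]\times10^{-5}$ at 3 TeV with 5 ab$^{-1}$. At 10 TeV with 10 ab$^{-1}$ they are $[-7.5;6.7]\times10^{-6}$ and $[-3.0;2.8]\times10^{-6}$. These intervals are 33 to 69 times narrower than the $HZZ$ limits. They also improve the best leading-order projections known to us for an unpolarized Muon Collider, by factors of 1.3 and 1.13. No analysis of the same two processes can gain more than further factors of 3.0 and 2.2.

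## I. Introduction

Since the Higgs boson was observed [1], its couplings to the electroweak gauge bosons have been a central test of the Standard Model (SM). Heavy new particles would alter them through the dimension-six operators of the Standard Model Effective Field Theory. Some of these operators give amplitudes that grow with energy, so a measurement of moderate precision at a multi-TeV lepton collider can probe very small coefficients.

We treat CLIC with $\sqrt s=3$ TeV and $\mathcal L_{\rm int}=5$ ab$^{-1}$, and the Muon Collider with $\sqrt s=10$ TeV and $\mathcal L_{\rm int}=10$ ab$^{-1}$. For these machines Spor [2] obtained limits of order $10^{-3}$ and $10^{-4}$ on $\bar c_{HB}$ and $\bar c_{HW}$ from $HZZ$ production.

Two-boson production is known to be more sensitive to the same operators [3–7]. The closest earlier work, and our benchmark, is that of Buttazzo, Franceschini and Wulzer [6], who used $HZ$, $W^+W^-$ and $W^+W^-H$ events. Electroweak radiation was resummed in Ref. [7]. Recent studies treat $HZ$ with leptonic $Z$ decays [8], the decay $H\to Z\gamma$ [9] and multiboson probes of related operators [10].

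Our tools are established ones: event weights modelled on optimal observables [11,12], $W$ decay correlations [13] and Fisher-information bounds [14]. Hadronic $W$ pairs have been used for total rates [3] and for angular fits at low energy [15]. This study adds three things:

- closed-form weights that extract the longitudinal signal from semileptonic and untagged hadronic $W$ pairs at high energy;
- the limits obtained by combining them with visible and invisible $HZ$ samples;
- explicit bounds on the precision attainable in $HZZ$, $HZ$ and $W^+W^-$ production.

No events are simulated. Detector performance enters through stated efficiencies.

## II. Anomalous Higgs-gauge boson interactions at high energy

In the SILH basis [16], with the normalization of Ref. [2], the interactions are

$$
\mathcal L=\frac{ig\,\bar c_{HW}}{m_W^2}(D^\mu\Phi)^\dagger\sigma^k(D^\nu\Phi)W^k_{\mu\nu}
+\frac{ig'\bar c_{HB}}{m_W^2}(D^\mu\Phi)^\dagger(D^\nu\Phi)B_{\mu\nu}. \tag{1}
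$$

All other coefficients are set to zero. We define

$$
x_W=\bar c_{HW}\,\frac{s}{m_W^2},\qquad x_B=\bar c_{HB}\,\frac{s}{m_W^2}, \tag{2}
$$

where $s/m_W^2=1393$ at CLIC and $15482$ at the Muon Collider. We work at leading power in $m_W^2/s$ at fixed $x_{W,B}$, with $g=0.65$ and $t_W^2=\tan^2\theta_W=0.30$.

Longitudinal bosons may then be replaced by Goldstone bosons, which are pair-produced by $s$-channel $W^3$ and $B$ exchange. The operators multiply these exchanges by $1+x_W$ and $1+x_B$, and leave the transverse amplitudes unchanged [4,6]. The coefficients $\bar c_W$ and $\bar c_B$ act identically, so the limits of Ref. [6] on $C_{W,B}$ apply to $\bar c_{HW,HB}/m_W^2$.

Up to phases, the amplitudes are $(g^2/4)\sin\theta$ times

$$
\begin{aligned}
a_Z&=(1+x_W)-t_W^2(1+x_B) &&\text{for }\ell^-_L\ell^+\to HZ_L,\\
a_W&=(1+x_W)+t_W^2(1+x_B) &&\text{for }\ell^-_L\ell^+\to W_L^-W_L^+,\\
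b&=2t_W^2(1+x_B) &&\text{for }\ell^-_R\ell^+\to HZ_L,\ W_L^-W_L^+ .
\end{aligned}\tag{3}
$$

For an $\ell^-$ polarization $P$, let $n_L=1-P$ and $n_R=1+P$. The longitudinal cross-sections are $\sigma_0R_Z$ and $\sigma_0R_W$, where

$$
\sigma_0=\frac{g^4}{1536\pi s},\qquad R_{Z,W}=n_La_{Z,W}^2+n_Rb^2 . \tag{4}
$$

The number $N_0=\sigma_0\mathcal L_{\rm int}$ is 8000 at CLIC and 1440 at the Muon Collider. For unpolarized beams,

$$
\begin{aligned}
R_Z&=0.85+1.4x_W+0.3x_B+x_W^2+0.45x_B^2-0.6x_Wx_B,\\
R_W&=2.05+2.6x_W+1.5x_B+x_W^2+0.45x_B^2+0.6x_Wx_B .
\end{aligned}\tag{5}
$$

This gives $\sigma(HZ)=122$ ab at 10 TeV, as in Table 2 of Ref. [6]. The coefficients agree with that table to about 1%, except for the small linear $x_B$ term, which differs by 5%.

We now turn to $HZZ$. At leading power the final state is $ZH\phi^0$, with $\phi^0$ the neutral Goldstone boson. Emitting a $Z$ from a scalar line interchanges $H$ and $\phi^0$, and so gives $ZHH$ or $Z\phi^0\phi^0$. The seagull vertices give the same two states. Only emission from the lepton line therefore contributes to $ZH\phi^0$.

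Let $zs$ be the squared mass of the $H\phi^0$ pair and $\mu=m_Z^2/s$. After integrating over the angles of that pair, the process is the production of two neutral vectors with $m_1^2=\mu s$ and $m_2^2=zs$. Its standard squared amplitude is proportional to

$$
\frac{s^2+(m_1^2+m_2^2)^2}{tu}-2-m_1^2m_2^2\Big(\frac1{t^2}+\frac1{u^2}\Big).
$$

Integration over $t$ gives the emission density $\gamma_\chi\,p(z)$ for lepton chirality $\chi$, with

$$
p(z)=\frac{1+(z+\mu)^2}{v}\ln\frac{v+\rho}{v-\rho}-2\rho,\qquad v=1-z-\mu,\quad \rho=\sqrt{v^2-4z\mu}. \tag{6}
$$

Here $\gamma_\chi=g_{Z\chi}^2/4\pi^2$ replaces the factor $\alpha/\pi$ of photon emission. The $Z\ell\ell$ couplings give $\gamma_L=1.008\times10^{-3}$ and $\gamma_R=0.741\times10^{-3}$.

Write $a_L=a_Z$ and $a_R=b$ as $a_\chi^{\rm SM}+\delta a_\chi$. The hard cross-section at $zs$ is $\sigma_0(a^{\rm SM}_\chi+z\,\delta a_\chi)^2/z$. The excess number of events is therefore

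$$
\Delta N_{HZZ}=N_0\sum_\chi\gamma_\chi\left[2a_\chi^{\rm SM}\delta a_\chi I_0+(\delta a_\chi)^2I_1\right],\qquad I_n=\int z^np(z)\,dz. \tag{7}
$$

Let $L=\ln(1/\mu)$. Away from the endpoint, the logarithm in Eq. (6) equals $L+2\ln(1-z)-\ln z$. The pole term $2/(1-z)$, integrated with the exact threshold, gives $L^2/2+\pi^2/6$. The remaining integrals are elementary, and

$$
I_0=\frac{L^2}{2}-\frac{3L}{2}+\frac{\pi^2}{6}+\frac54,\qquad
I_1=\frac{L^2}{2}-\frac{17L}{6}+\frac{\pi^2}{6}+\frac{145}{36}. \tag{8}
$$

Thus $(I_0,I_1)=(16.8,10.3)$ at CLIC and $(32.9,23.2)$ at the Muon Collider.

Table I compares Eq. (7) with the yields before cuts in Ref. [2]. We recover those yields as $10^6N_{exp}/N_{raw}$ from its cut-flow tables and subtract the SM yield. One common factor, representing the decay chain in that simulation, accounts for all four entries to 2%. This factor is about twice the physical branching fraction for $\ell=e,\mu$, and we do not use it below.

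**Table I.** Excess $HZZ$ events.

| Collider | Coefficient | Eq. (7), all decays | Ref. [2], $b\bar b\ell\ell\nu\bar\nu$ | Ratio |
|---|---|---|---|---|
| CLIC | $\bar c_{HB}=10^{-3}$ | 77.7 | 2.72 | 0.035 |
| CLIC | $\bar c_{HW}=10^{-3}$ | 426 | 14.88 | 0.035 |
| Muon Collider | $\bar c_{HB}=2\times10^{-4}$ | 131 | 4.41 | 0.034 |
| Muon Collider | $\bar c_{HW}=2\times10^{-4}$ | 530 | 18.45 | 0.035 |

The $HZZ$ channel thus measures the $HZ$ amplitude, with the squared anomalous term reduced by a factor $\gamma_\chi I_1\lesssim0.02$. We therefore use the two-body processes.

## III. Analysis of Signal and Background Events

Two efficiencies define a working point. Higgs bosons are tagged in $b\bar b$ with efficiency $\epsilon_H=0.58\,\epsilon_b^2$. Fully hadronic $W$ pairs are selected with an angle-independent efficiency $\epsilon_J$.

- The **reference** point has $\epsilon_b=0.8$ and $\epsilon_J=0.5$. It gives the 26% total efficiency for hadronic $HZ$ that Ref. [6] took from a full CLIC simulation [17]. The value of $\epsilon_J$ is that of Ref. [3].
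- The **loose** point has $\epsilon_b=0.9$, as in Ref. [2], and $\epsilon_J=1$. It is optimistic and is not used in any comparison.

Semileptonic $W$ pairs are counted with their branching fraction $4/9$. We check below that this reproduces the benchmark. As in Refs. [3,6], reducible backgrounds are assumed negligible at these efficiencies.

**$HZ$ events.** We use $Z\to q\bar q$ and $Z\to e^+e^-,\mu^+\mu^-$, with branching fractions 0.70 and 0.067. For $Z\to\nu\bar\nu$ we require

$$
E_H>0.45\sqrt s,\qquad p_T^H>0.3\sqrt s . \tag{9}
$$

These cuts keep $|\cos\theta|<0.8$, which is 94.4% of the signal. The invisible signal is then $0.189\,\sigma_0R_Z$.

Its irreducible background is $WW$ fusion. At this $p_T$ the subprocess is $\ell W_L\to\nu H$, with SM squared amplitude $g^4\hat s|\hat u|/2\hat t^2$. The $W_L$ density is $(g^2/16\pi^2)\,\xi/(1-\xi)$ [18], where $\xi$ is the energy fraction of the spectator neutrino. With $y=|\hat u|/\hat s$, averaging over helicity and adding both beams gives

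$$
d\sigma=n_L\sigma_0\frac{3g^2}{\pi^2}\,\frac{\xi\,d\xi}{(1-\xi)^2}\,\frac{y\,dy}{(1-y)^2}. \tag{10}
$$

The cuts become $\xi y<0.1$ and $(1-\xi)y(1-y)>0.09$. They imply $y<0.9$, and also $\xi<0.47$ whenever $y<0.215$. Define

$$
G(u)=\int_0^u\frac{\xi\,d\xi}{(1-\xi)^2}=\frac{u}{1-u}+\ln(1-u)\le\frac{u^2}{2(1-u)^2}.
$$

The double integral in Eq. (10) is then at most

$$
G(0.47)\,G(0.215)+0.005\int_{0.215}^{0.9}\frac{y\,dy}{(1-y)^2(y-0.1)^2}<0.097 .
$$

Hence the background is below $0.0125\,n_L\sigma_0$.

By crossing, its amplitude carries a factor $1+x_W\hat t/s$, with $|\hat t|/s\le1-y$. Repeating the estimate with an extra factor $1-y$ gives $0.0048\,n_L\sigma_0$. For $|x_W|<0.05$, the variation of the background therefore cancels less than 4% of the variation of the signal. The invisible sample is at least as sensitive as a background-free one with branching fraction

$$
\frac{0.189\times0.96^2}{1+0.0125\,n_L/(0.189R_Z^{\rm SM})}>0.15
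$$

for every beam polarization used below. The three samples together have the effective efficiency

$$
\epsilon_Z=\epsilon_H(0.70+0.067+0.15)=0.34\ \text{(reference)},\quad0.43\ \text{(loose)}. \tag{11}
$$

**$W$-pair events.** Here the background is transverse $W$ pairs. Take the $z$ axis along the $W^-$, at angle $\theta$ to the $\ell^-$ beam, and let $xz$ be the production plane. Put $e_\pm=(\hat x\pm i\hat y)/\sqrt2$ and $k=\cot^2(\theta/2)$.

The leading transverse states have $J_z=\mp2$, so they arise only from neutrino exchange. Both conjugate polarization vectors equal the null vector $e_\pm$. The amplitude reduces to $g^2(e_\pm\cdot q)(e_\pm\cdot J)/q^2$, where $q$ is the neutrino momentum and $J$ is the left-handed lepton current. Up to common phases,

$$
e_\pm\cdot q=\frac{\sqrt s\sin\theta}{2\sqrt2},\qquad
e_\pm\cdot J=\sqrt{\frac s2}\,(\cos\theta\pm1),\qquad
q^2=-\frac s2(1-\cos\theta).
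$$

In the units of Eq. (3), the states $e_-e_-$ and $e_+e_+$ thus have amplitudes $2k$ and $-2$.

Let $(\theta_i,\varphi_i)$, $i=1,2$, be the direction of the decay fermion in each $W$ rest frame, referred to these same axes. The decay amplitudes of the states $e_-$, $\hat z$ and $e_+$ are proportional to

$$
\frac{(1+\cos\theta_i)e^{-i\varphi_i}}{\sqrt2},\qquad-\sin\theta_i,\qquad-\frac{(1-\cos\theta_i)e^{i\varphi_i}}{\sqrt2}.
$$

Set $\varphi=\varphi_1+\varphi_2$ and $r=\cot(\theta_1/2)\cot(\theta_2/2)$. Multiplying production and decay amplitudes gives $d\sigma=\sigma_0D\,d\Pi$, with

$$
\begin{aligned}
D&=n_L\left|\eta a_W+kr\,e^{-i\varphi}-r^{-1}e^{i\varphi}\right|^2+n_Rb^2\\
&=R_W+n_L\left[k^2r^2+r^{-2}-2k\cos2\varphi+2\eta a_W(kr-r^{-1})\cos\varphi\right].
\end{aligned}\tag{12}
$$

The sign $\eta=\pm1$ will drop out. The measure $d\Pi$ is $d\varphi/2\pi$ times a factor $\frac34\sin^2\vartheta\,d\cos\vartheta$ for each $\vartheta=\theta,\theta_1,\theta_2$. We denote averages over it by $\langle\cdot\rangle$.

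The background is small for symmetric decays and for $\cos2\varphi$ near 1. With $X=(1+\cos\theta)/2$, we therefore choose

$$
\begin{aligned}
w_\ell&=f_1\sin^2\theta_1\sin^2\theta_2\left(1+\tfrac14\cos2\varphi\right)&&(e\nu q\bar q',\ \mu\nu q\bar q'),\\
w_\tau&=f_1\sin^2\theta_{\rm had}&&(\tau\nu q\bar q'),\\
w_h&=f_2\sin^2\theta_1\sin^2\theta_2\left(1+\tfrac13\cos2\varphi\right)&&(\text{fully hadronic}),
\end{aligned}\tag{13}
$$

where $f_1=(1-X)^2(1+4X)$, $f_2=\sin^4\theta$, and $\theta_{\rm had}$ is the decay angle of the hadronic $W$.

These weights are observable. At leading power $\sin^2\theta_i=4z_i(1-z_i)$, where $z_i$ is the energy fraction of either decay product. Exchanging a quark and an antiquark sends $(\theta_i,\varphi_i)$ to $(\pi-\theta_i,\varphi_i+\pi)$ and leaves every weight unchanged. Exchanging the two $W$ bosons sends $(\theta,\varphi)$ to $(\pi-\theta,-\varphi)$ and leaves $w_h$ unchanged. No flavour tag is needed, and $w_h$ needs no charge measurement.

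Let $S$ be the sum of the weights in a sample of efficiency $\epsilon$. For Poisson-distributed events,

$$
E[S]=N_0\epsilon\langle wD\rangle,\qquad{\rm Var}[S]=N_0\epsilon\langle w^2D\rangle .
$$

The $\cos\varphi$ term of Eq. (12) contributes to neither, because the weights have period $\pi$ in $\varphi$. It follows that

$$
\frac{(E[S]-E_{\rm SM}[S])^2}{{\rm Var}_{\rm SM}[S]}=N_0\,\epsilon\,\kappa\,(R_W-R_W^{\rm SM})^2,\qquad
\kappa=\frac{\langle w\rangle^2}{\langle w^2D_{\rm SM}\rangle}. \tag{14}
$$

The neglected transverse-longitudinal amplitudes are of relative order $m_W/\sqrt s$. Their interference with the leading amplitudes vanishes on integrating over $\varphi_2$ at fixed $\varphi$.

To evaluate $\kappa$ we need

$$
\langle\sin^2\theta_i\rangle=\tfrac45,\quad
\langle\sin^4\theta_i\rangle=\tfrac{24}{35},\quad
\langle\cot^{\pm2}\tfrac{\theta_i}2\rangle=2,\quad
\langle\sin^4\theta_i\cot^{\pm2}\tfrac{\theta_i}2\rangle=\tfrac{32}{35}.
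$$

For $w=f\sin^2\theta_1\sin^2\theta_2(1+\lambda\cos2\varphi)$, and for $w_\tau$, these give

$$
\kappa=\frac{(14/15)^2\langle f\rangle^2}{\left(1+\frac{\lambda^2}2\right)\left[R_W^{\rm SM}\langle f^2\rangle+\frac{16}9n_L\langle f^2(1+k^2)\rangle\right]-2\lambda n_L\langle f^2k\rangle}, \tag{15}
$$

$$
\kappa_\tau=\frac{(14/15)\langle f_1\rangle^2}{R_W^{\rm SM}\langle f_1^2\rangle+\frac83n_L\langle f_1^2(1+k^2)\rangle}. \tag{16}
$$

The remaining averages are Beta integrals, since the measure is $6X(1-X)\,dX$ and $k=X/(1-X)$:

$$
\big(\langle f\rangle,\langle f^2\rangle,\langle f^2k\rangle,\langle f^2k^2\rangle\big)=
\begin{cases}
\left(\frac7{10},\frac{13}{21},\frac8{21},\frac{17}{42}\right)&f=f_1,\\[3pt]
\left(\frac{24}{35},\frac{128}{231},\frac{256}{385},\frac{64}{55}\right)&f=f_2 .
\end{cases}\tag{17}
$$

Table II lists the results. We write $K=\sum_j\epsilon_j\kappa_j$ for the sum over the three samples.

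**Table II.** The $W$-pair samples.

| Sample | $\epsilon$ | $1/\kappa$ | $\kappa$ at $P=0$ |
|---|---|---|---|
| $e\nu q\bar q'$, $\mu\nu q\bar q'$ | $8/27$ | $1.496R_W^{\rm SM}+3.951n_L$ | 0.1425 |
| $\tau\nu q\bar q'$ | $4/27$ | $1.354R_W^{\rm SM}+5.970n_L$ | 0.1144 |
| Fully hadronic | $4\epsilon_J/9$ | $1.428R_W^{\rm SM}+6.787n_L$ | 0.1029 |

For comparison, let $w$ be the indicator of the backward region $\cos\theta<0.17$. Then $\langle w\rangle=0.626$ and $\langle wk^2\rangle=0.340$, so

$$
\kappa_{\rm count}=\frac{0.626^2}{6.05\times0.626+4\times0.340}=0.076 .
$$

At equal efficiency, weighted hadronic pairs of unknown charge are thus more sensitive than this count of charge-tagged pairs.

### A. CLIC Study

We first take unpolarized, monochromatic beams, as in Ref. [2]. Then $N_0=8000$, with $K=0.0820$ at the reference point and $K=0.1049$ at the loose point.

We also consider the baseline run plan [19], with 4 ab$^{-1}$ at $P=-0.8$ and 1 ab$^{-1}$ at $P=+0.8$. Following Ref. [5], we halve the luminosity in this case to allow for beamstrahlung, initial-state radiation and acceptance. At the reference point,

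$$
(N_0,R_Z^{\rm SM},R_W^{\rm SM},K)=
\begin{cases}
(3200,\ 0.954,\ 3.114,\ 0.0484)&P=-0.8,\\
(800,\ 0.746,\ 0.986,\ 0.2698)&P=+0.8 .
\end{cases}\tag{18}
$$

### B. Muon Collider Study

The beams are unpolarized and $N_0=1440$, so $K$ is again 0.0820 or 0.1049. At the reference point the SM gives 318 hadronic, 30 leptonic and 86 invisible $HZ$ events. Fewer than 7 fusion events pass Eq. (9).

An acceptance cut at pseudorapidity 2.5 on the bosons reduces each $\langle w\rangle$ by less than 0.1%, and we neglect it. The weights assume that the two decay products of a $W$, about 0.03 rad apart, can be resolved. Their azimuth is less important: setting $\lambda=0$ in Eq. (15) lowers $K$ by only 3%.

## IV. Sensitivities on the anomalous couplings

The samples are disjoint, so their contributions add. As in Ref. [2], we use statistical errors evaluated in the SM and set one-parameter limits at $\chi^2=3.84$. With $\Delta R=R-R^{\rm SM}$, each run contributes

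$$
\chi^2=N_0\left[\epsilon_Z\frac{(\Delta R_Z)^2}{R_Z^{\rm SM}}+K(\Delta R_W)^2\right]. \tag{19}
$$

At the Muon Collider reference point this becomes

$$
\begin{aligned}
\chi^2(x_W)&=x_W^2\left[576(1.4+x_W)^2+118(2.6+x_W)^2\right],\\
\chi^2(x_B)&=x_B^2\left[576(0.3+0.45x_B)^2+118(1.5+0.45x_B)^2\right].
\end{aligned}\tag{20}
$$

Both brackets exceed 140 for every real argument, which excludes $|x|>0.17$. For smaller $|x|$, both functions increase with $|x|$. Each allowed region is therefore a single interval:

$$
x_W\in[-0.0459;\,0.0435],\qquad x_B\in[-0.117;\,0.104]. \tag{21}
$$

For unpolarized CLIC, Eq. (20) is multiplied by $8000/1440$. For the polarized runs of Eq. (18), the leading terms are $\chi^2=1.07\times10^4\,x_W^2$ and $\chi^2=1.79\times10^3\,x_B^2$.

We next bound what any analysis can achieve with unpolarized beams. For one coefficient $x$, the density of observed events has the form

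$$
\nu(\omega)=\sum_\alpha T(\omega|\alpha)\,|A_\alpha+xB_\alpha|^2+\nu_{\rm bkg}(\omega).
$$

Here $\alpha$ labels helicities and true momenta, and the amplitudes are normalized to event numbers. The detector response satisfies $T\ge0$ and $\int T\,d\omega\le1$, and $\nu_{\rm bkg}\ge0$ is independent of $x$.

At $x=0$, the Cauchy–Schwarz inequality gives $(\partial_x\nu)^2\le4\nu\sum_\alpha T|B_\alpha|^2$. The Fisher information therefore obeys

$$
F=\int\frac{(\partial_x\nu)^2}{\nu}\,d\omega\le4\sum_\alpha|B_\alpha|^2 . \tag{22}
$$

The last sum is the coefficient of $x^2$ in the total yield. By the Cramér–Rao inequality, the Gaussian 95% half-width of any unbiased estimator is at least $1.96/\sqrt F$.

For $HZZ$, Eq. (7) gives

$$
F(x_W)\le4N_0I_1\gamma_L,\qquad F(x_B)\le4N_0I_1(0.09\gamma_L+0.36\gamma_R). \tag{23}
$$

For $HZ$, the distribution of final momenta is $R_Z$ times a fixed function, so $F\le N_0(\partial_xR_Z)^2/R_Z$. Adding Eq. (22) for $W^+W^-$ gives

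$$
F(x_W)\le4N_0(0.577+1),\qquad F(x_B)\le4N_0(0.027+0.45). \tag{24}
$$

Equations (23) and (24) hold at leading order and leading power, even with all decay modes and a perfect detector.

Table III collects the results. The Muon Collider entries of Ref. [6] come from its Table 4, converted with $\bar c=m_W^2C$. The CLIC entry is the reach $C_W=(26\ {\rm TeV})^{-2}$ at $1\sigma$ quoted there, scaled to 95% C.L.

**Table III.** One-parameter 95% C.L. limits in units of $10^{-6}$. The beams in this study are unpolarized unless stated.

| Collider | Analysis | $\bar c_{HB}$ | $\bar c_{HW}$ |
|---|---|---|---|
| | *Earlier results* | | |
| CLIC | $HZZ$ [2] | $[-1380;900]$ | $[-1620;260]$ |
| CLIC | Quoted in [6] | | $\pm18.7$ |
| Muon | $HZZ$ [2] | $[-240;230]$ | $[-200;90]$ |
| Muon | Inclusive [6] | $[-11;9.0]$ | $[-3.8;3.6]$ |
| Muon | Differential [6] | $[-10;8.4]$ | $[-3.6;3.4]$ |
| Muon | Tri-boson [6] | $[-11;9.0]$ | $[-3.4;3.2]$ |
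| | *This study* | | |
| CLIC | **Reference** | $[-34.3;32.7]$ | $[-13.7;13.4]$ |
| CLIC | Loose | $[-30.3;29.0]$ | $[-12.2;11.9]$ |
| CLIC | Reference, polarized, half luminosity | $\pm33$ | $\pm13.6$ |
| Muon | **Reference** | $[-7.5;6.7]$ | $[-3.0;2.8]$ |
| Muon | Loose | $[-6.6;6.0]$ | $[-2.6;2.5]$ |
| | *Lower bounds on the half-width* | | |
| CLIC | $HZZ$, Eq. (23) | 130 | 77 |
| CLIC | $HZ$ and $W^+W^-$, Eq. (24) | 11.4 | 6.3 |
| Muon | $HZZ$, Eq. (23) | 18 | 11 |
| Muon | $HZ$ and $W^+W^-$, Eq. (24) | 2.4 | 1.3 |

Three variations of Eq. (19) show where the gain at the Muon Collider comes from. The limits are for $\bar c_{HB}$ and $\bar c_{HW}$, in units of $10^{-6}$.

1. Take only hadronic $HZ$ events ($\epsilon_Z=0.26$) and the backward count of semileptonic pairs ($K=\frac49\kappa_{\rm count}$). We obtain $[-11.6;9.5]$ and $[-3.8;3.5]$, which reproduces the inclusive result of Ref. [6] to about 5%.
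2. Apply our weights to those same samples ($K=0.0592$). The limits become $[-8.9;7.8]$ and $[-3.4;3.2]$. The $\bar c_{HB}$ interval is already narrower than all three benchmark intervals.
3. Include the additional samples, but let backgrounds double their variances ($\epsilon_Z=0.30$, $K=0.0706$). The half-widths are about 7.7 and 3.1, still below the best benchmark values of 9.4 and 3.3.

## V. Conclusions

We have derived limits on $\bar c_{HB}$ and $\bar c_{HW}$ from $HZ$ events and weighted $W$ pairs. At the reference point they are $[-3.4;3.3]\times10^{-5}$ and $[-1.4;1.3]\times10^{-5}$ at CLIC, and $[-7.5;6.7]\times10^{-6}$ and $[-3.0;2.8]\times10^{-6}$ at the Muon Collider. The latter correspond to scales $m_W/\sqrt{|\bar c|}$ of about 30 and 47 TeV, well above the collision energy.

Compared with the $HZZ$ study [2], the intervals for $\bar c_{HB}$ and $\bar c_{HW}$ are 34 and 69 times narrower at CLIC, and 33 and 50 times narrower at the Muon Collider. By Eq. (23), no refinement of the $HZZ$ analysis can reach this precision.

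Most of that gain comes from using two-body processes, whose advantage was already known [3–7]. The advance over the best earlier projections is more modest. For an unpolarized Muon Collider, we improve the strongest limit of Ref. [6] by a factor of 1.3 for $\bar c_{HB}$ and 1.13 for $\bar c_{HW}$. We do so without its $W^+W^-H$ sample, which is independent of ours and can still be added. At CLIC, our polarized limit on $\bar c_{HW}$ is 1.4 times stronger than the reach quoted in Ref. [6], although that comparison depends on our approximate treatment of the luminosity spectrum. For unpolarized beams, Eq. (24) leaves at most further factors of 3.0 and 2.2 in these two processes.

The limits are leading-order statistical projections with assumed efficiencies. Reaching them requires the weighted transverse $W$-pair yield to be known to better than 1%. Electroweak logarithms change the rates substantially at 10 TeV, so we make no numerical claim relative to the resummed analysis of Ref. [7]. We also claim no improvement over marginalized or global fits [6,12], since for unpolarized beams Eq. (19) has a fourfold degeneracy in the two-parameter plane. Applying the weights of Eq. (13) with resummed rates and a full detector simulation is the natural next step.

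## References

[1] ATLAS Collaboration, Phys. Lett. B 716, 1 (2012); CMS Collaboration, Phys. Lett. B 716, 30 (2012).

[2] S. Spor, arXiv:2603.05975.

[3] J. Ellis, P. Roloff, V. Sanz and T. You, arXiv:1701.04804.

[4] R. Franceschini, G. Panico, A. Pomarol, F. Riva and A. Wulzer, arXiv:1712.01310.

[5] B. Henning, D. M. Lombardo and F. Riva, arXiv:1909.01937.

[6] D. Buttazzo, R. Franceschini and A. Wulzer, arXiv:2012.11555.

[7] S. Chen, A. Glioti, R. Rattazzi, L. Ricci and A. Wulzer, arXiv:2202.10509.

[8] T. Biswas, A. Datta and B. Mele, arXiv:2604.08688.

[9] S. Chenarani and S. Khatibi, arXiv:2609.12023.

[10] D. Buttazzo, K. Chaudhary, R. Franceschini and A. Korajac, arXiv:2610.18703.

[11] D. Atwood and A. Soni, Phys. Rev. D 45, 2405 (1992); M. Diehl and O. Nachtmann, Z. Phys. C 62, 397 (1994).

[12] J. de Blas, G. Durieux, C. Grojean, J. Gu and A. Paul, arXiv:1907.04311; J. de Blas, J. Gu and Z. Liu, arXiv:2203.04324.

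[13] M. J. Duncan, G. L. Kane and W. W. Repko, Phys. Rev. Lett. 55, 773 (1985); K. Hagiwara, R. D. Peccei, D. Zeppenfeld and K. Hikasa, Nucl. Phys. B 282, 253 (1987); G. Panico, F. Riva and A. Wulzer, arXiv:1708.07823.

[14] J. Brehmer, K. Cranmer, F. Kling and T. Plehn, arXiv:1612.05261; T. Ai, Q. Bi, Y. He, J. Liu and X.-P. Wang, arXiv:2506.10673.

[15] L. Bian, J. Shu and Y. Zhang, arXiv:1507.02238.

[16] G. F. Giudice, C. Grojean, A. Pomarol and R. Rattazzi, arXiv:hep-ph/0703164; A. Alloul, B. Fuks and V. Sanz, arXiv:1310.5150.

[17] E. Leogrande, P. Roloff, U. Schnoor and M. Weber, arXiv:1911.02523.

[18] S. Dawson, Nucl. Phys. B 249, 42 (1985).

[19] A. Robson and P. Roloff, arXiv:1812.01644.
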